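\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Bell Inequalities for Proximal Causal Inference:\\ Sharp Testable Implications of Proxy Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proximal causal inference corrects for unmeasured confounding through assumptions about a variable that is never observed, and these assumptions are often described as untestable. Available checks ask whether confounding bridge functions exist, and have nothing further to say when they do. In this work, we determine what the assumptions imply for the observed data. We derive moment inequalities that hold if and only if some latent confounder, of any dimension, supports a given set of bridge functions. For continuous proxies, these inequalities describe exactly the closure of the usual model with completeness conditions. With one outcome bridge and one treatment bridge, they arise from the Bell inequalities of an experiment whose settings are the signs of two residuals. The results cover average treatment effects and conditional separable effects, and we give exact closed forms for binary proxies and for Gaussian data. For a compact class of bridge functions, we construct a finite-sample valid test that is consistent against every law violating the inequalities. We show that, under mild conditions, no valid test has power against any other law.
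\end{abstract}

\noindent{\it Keywords:} completeness, conditional separable effect, confounding bridge function, falsification, instrumental inequality, negative control

\section{Introduction}

\subsection{Review: Proximal Causal Inference and Falsification}

Investigators often suspect a confounder that they could not measure, but have recorded variables that reflect it. For example, \citet{Shi2020} used unrelated medical visits as proxies for health-seeking behavior in a vaccine safety study. \citet{Park2024} used age and baseline quality of life as proxies for hidden common causes of death and quality of life in a prostate cancer trial. Their target was the conditional separable effect (CSE) of \citet{Stensrud2023}.

Both analyses use proximal causal inference \citep{Miao2018,Cui2024,TT2024}, which has three ingredients. A treatment-confounding proxy and an outcome-confounding proxy satisfy conditional independencies given the hidden confounder $U$. The proxies are complete for $U$. Finally, certain integral equations in the observed data have solutions, called confounding bridge functions (CBFs). \citet{Kallus2021} showed that completeness can be replaced by assuming that the CBFs solve the corresponding equations given $U$.

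Only the last ingredient is stated in terms of observed variables. The others are usually regarded as beyond empirical scrutiny \citep{Cobzaru2024,Ringlein2025}. Related tests examine whether an integral equation can be solved \citep{Miao2018,Wu2025}, so they cannot reject a law at which the required solutions exist. \citet{Park2024} left open the design of procedures for falsifying the identifying assumptions.

The corresponding question for instrumental variables has a well-known answer, beginning with the instrumental inequality of \citet{Pearl1995} and continuing with sharp versions such as that of \citet{KM2020}. \citet{Sachs2026} derived complete sets of constraints for a larger class of hidden variable graphs with categorical observed variables. These results do not apply here, because the proximal graph alone restricts nothing: its independencies always hold if $U$ contains the outcome proxy and the potential outcomes. Any testable content must come from the way the graph interacts with completeness and the CBFs.

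The closest mathematics comes from the foundations of physics. \citet{Fine1982} expressed the inequalities of \citet{Bell1964} and \citet{CHSH1969} as conditions for the existence of a joint law, and \citet{RVG2015} connected them to potential outcomes. \citet{SSW2018} characterized finite hidden variable models subject to linear constraints. \citet{Pusey2018} and \citet{WF2023} related such models to Bell experiments. We borrow this convex geometry. To our knowledge, it has not been connected to proxies, CBFs, or completeness.

\subsection{Contributions}

Our goal is to find all testable implications of the proximal model. The contributions are as follows.
\begin{itemize}
\item[1.] We give moment inequalities that are necessary and sufficient for a latent confounder to support given CBFs. For continuous proxies, we prove that completeness adds no further restriction that data can detect (Theorem \ref{thm:main}). This covers average treatment effects and the CSE in randomized trials. Theorem \ref{thm:nested} treats the nested CBFs of the observational CSE model when covariates are categorical.

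\item[2.] For one pair of CBFs, we show that the model is equivalent to a Bell experiment with two settings on each side. The CBF equations belong to its no-signalling conditions, and the existence of $U$ is Bell locality (Theorem \ref{thm:bell}). This yields two simple inequalities in the observed data (Corollary \ref{cor:obs}).

\item[3.] For binary proxies and for Gaussian data, we characterize the model in closed form. For general categorical proxies, we show that exact compatibility is NP-hard to decide (Theorem \ref{thm:closed}).

\item[4.] We construct a test with finite-sample level that needs no bound on the ill-posedness of the integral equations. It detects every violation of the inequalities, and no valid test detects more (Theorem \ref{thm:test}).
\end{itemize}
All proofs are in Supplement \ref{sec:proof}.

\section{Setup}

Each of $N$ independent and identically distributed units has baseline covariates $X$, a treatment-confounding proxy $Z$, and an outcome-confounding proxy $W$. It also has potential outcomes $Y_1,\ldots,Y_m$ and a categorical variable $S$ that governs which outcome is seen. The sample spaces $\mathcal X,\mathcal Z,\mathcal W$ and the outcome space $\mathcal Y\subset\mathbb R$ are compact subsets of Euclidean spaces. We write
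\[
L=(Z,S),\qquad R=(W,Y_1,\ldots,Y_m),
\]
and call $(X,L,R)$ the full data. For $j=1,\ldots,k$, where $k\le m$, the outcome $Y_j$ can be seen among units with $S\in\cA_j$, and its mean is wanted among units with $S\in\cB_j$. We consider three settings.
\begin{itemize}
\item[(E1)] (\textit{One Counterfactual Mean}) Here $S=A$ is a binary treatment, $(Y_1,Y_2)=(Y^{(1)},Y^{(0)})$, $k=1$, $\cA_1=\{1\}$, and $\cB_1=\{0\}$. We observe $O=(X,Z,W,A,Y)$ with $Y=Y^{(A)}$.
\item[(E2)] (\textit{Average Treatment Effect}) This is (E1) with $k=2$, $\cA_2=\{0\}$, and $\cB_2=\{1\}$.
\item[(E3)] (\textit{CSE in a Trial}) Here $S=(S^{(0)},S^{(1)})$, where $S^{(a)}$ is the history of survival and of categorical time-varying covariates under treatment $a$. There is an outcome $Y^{(a,s)}$ for each arm $a$ and each surviving history $s$. The index $j$ runs over these histories, with $Y_s=Y^{(1,s)}$, $\cA_s=\{S^{(1)}=s\}$, and $\cB_s=\{S^{(0)}=s\}$. Treatment $A$ is an independent coin with known law. We observe $(X,Z,W,A,S^{(A)})$ and, for survivors, $Y^{(A,S^{(A)})}$.
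\end{itemize}
Supplement \ref{sec:trial} shows how (E3) represents the experimental model of \citet{Park2024}.

Let $\theta=(h_j,q_j)_{j\le k}$ be a collection of continuous functions $h_j(W,X)$ and $q_j(Z,X)$. Define residual vectors $\alpha=\alpha(L,X)$ and $\eps=\eps(R,X)$ in $\mathbb R^k$ by
\[
\alpha_j=\ind(S\in\cA_j)\,q_j(Z,X)-\ind(S\in\cB_j),\qquad \eps_j=Y_j-h_j(W,X).
\]
In (E1), $\alpha=Aq-(1-A)$, so that $1+q$ is the treatment CBF of \citet{Cui2024}.

For a function $f$ of the observed data $O$, let $\bar f(x,l,r)$ be the mean of $f(O)$ given the full data. This averages only over the coin in (E3), so $\bar f$ is continuous whenever $f$ is. The point mass at $x$ is $\delta_x$, and $\TV$ is the largest difference between two laws in the probability of an event.

\section{Assumptions}

The unmeasured variable $U$ may take values in any measurable space. We make the following assumptions for $j=1,\ldots,k$.
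\begin{itemize}
\item[(A1)] (\textit{Proxies and Latent Ignorability}) $L\indep R\mid(U,X)$.
\item[(A2)] (\textit{Latent Positivity}) $\Pr(S\in\cA_j\mid U,X)>0$ and $\Pr(S\in\cB_j\mid U,X)>0$ almost surely.
\item[(A3)] (\textit{Completeness}) Let $g(U,X)$ be square-integrable under the relevant conditional law. Each of (i) $E(g\mid Z,S\in\cA_j,X)=0$ and (ii) $E(g\mid W,X)=0$ implies $g=0$ almost surely.
\item[(A4)] (\textit{CBFs}) $E(\eps_j\mid Z,S\in\cA_j,X)=0$ and $E(\alpha_j\mid W,X)=0$.
\end{itemize}
Let $\M(\theta)$ be the set of observed data laws that can be generated under (A1)--(A4) with CBFs $\theta$.

(A1) is the joint form of the proxy conditions, as in \citet{Kallus2021}. Some papers, including \citet{Park2024}, list its pairwise consequences. Their causal diagrams imply the joint form, which we need. (A3)-(ii) is sometimes stated given $S\in\cA_j$. Since only bounded $g$ will be used in (ii), that version is enough when the probabilities in (A2) are bounded away from zero. The laws we construct for sharpness satisfy both versions.

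(A4) restricts the observed law only. It already implies
\[
E\{\ind(S\in\cB_j)h_j\}=E\{\ind(S\in\cA_j)q_jh_j\}=E\{\ind(S\in\cA_j)q_jY_j\}.
\]
The identifying formulas therefore agree whenever the CBFs exist, and comparing them cannot falsify (A1)--(A3). Those assumptions enter through the following standard fact.

\begin{lemma}\label{lem:latent}
Under (A1)--(A4),
\begin{equation}\label{eq:latent}
E(\alpha\mid U,X)=0,\qquad E(\eps\mid U,X)=0.
\end{equation}
\end{lemma}

We call a law of $(U,X,L,R)$ satisfying (A1) and \eqref{eq:latent} a \emph{latent representation} at $\theta$. In any latent representation, (A4) holds and the identifying formulas equal $E\{\ind(S\in\cB_j)Y_j\}$.

\section{Nonparametric Characterization of the Testable Implications}

\subsection{A Sharp System of Inequalities}

For a continuous function $f$ of the observed data, define
\begin{equation}\label{eq:B}
B_\theta(f)=\max\sum_{i=0}^k\sum_{i'=0}^k\lambda_i\rho_{i'}\,\bar f(x,l_i,r_{i'}).
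\end{equation}
The maximum is over $x$, points $l_0,\ldots,l_k$ and $r_0,\ldots,r_k$, and probability vectors $\lambda,\rho$ such that $\sum_i\lambda_i\alpha(l_i,x)=0$ and $\sum_i\rho_i\eps(r_i,x)=0$. It is $-\infty$ if there is no such choice. Let
\begin{equation}\label{eq:C}
\C(\theta)=\{P: E_Pf(O)\le B_\theta(f)\text{ for every continuous }f\}.
\end{equation}
The bound \eqref{eq:B} is a finite-dimensional optimization in which $U$ does not appear.

For sharpness, we use two conditions.
\begin{itemize}
\item[(C1)] (\textit{Continuous Proxies}) $\mathcal Z$ and $\mathcal W$ are unit cubes, and $\mathcal Y$ is $[0,1]$ or $\{0,1\}$.
\item[(C2)] (\textit{Nondegeneracy}) For every $x$, the origin is interior to the convex hull of the range of $\alpha(\cdot,x)$, and also to that of $\eps(\cdot,x)$.
\end{itemize}
In (E1), condition (C2) only says that $\max_zq(z,x)>0$, $\min_wh(w,x)<1$, and $\max_wh(w,x)>0$. Under (C1), densities are conditional on $X$. They are taken with respect to the law obtained when $S,Z,W,Y_1,\ldots,Y_m$ are independent and uniform.

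\begin{theorem}\label{thm:main}
The following results hold in each of (E1)--(E3).
\begin{itemize}
\item[(i)] A law $P$ belongs to $\C(\theta)$ if and only if it has a latent representation at $\theta$. In particular, $\M(\theta)\subseteq\C(\theta)$. The representation can be chosen so that, given $(U,X)$, each of $L$ and $R$ takes at most $k+1$ values.
\item[(ii)] Suppose that (C1) and (C2) hold. Then $\C(\theta)$ is the weak closure of $\M(\theta)$. Moreover, every $P\in\C(\theta)$ with a density is a total variation limit of laws in $\M(\theta)$. These laws can be chosen to have a finite-valued $U$ and densities bounded away from zero and infinity.
\end{itemize}
\end{theorem}

In words, part (i) says that a law satisfies the inequalities exactly when it is a mixture of unconfounded populations that all share the same CBFs. When it does, there is a model in which the proximal estimand is the causal effect. Part (ii) says that completeness has no detectable content beyond \eqref{eq:latent}. Thus the completeness approach and the approach of \citet{Kallus2021}, each with both CBFs, have the same testable implications when the proxies are continuous.

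\subsection{The Connection to Bell Inequalities}

Suppose that $k=1$, as in (E1), or in (E3) without time-varying covariates. Let $\alpha^\pm$ and $\eps^\pm$ be the positive and negative parts of the residuals. For a full data law $\Pi$, define four measures by
\[
d\mu_{\sigma\tau}=\alpha^\sigma\eps^\tau\,d\Pi,\qquad \sigma,\tau\in\{+,-\}.
\]
We regard the signs $\sigma$ and $\tau$ as settings chosen by two parties, and $L$ and $R$ as the results that they record.

Call $\Pi$ \emph{no-signalling} if $E(\eps\mid L,X)=0$ and $E(\alpha\mid R,X)=0$. The first equation makes the $(X,L)$-margin of $\mu_{\sigma\tau}$ free of $\tau$. The second makes its $(X,R)$-margin free of $\sigma$. Hence neither party's results depend on the other's setting. The CBF equations (A4) are observable consequences of this property.

Call $\Pi$ \emph{local} if there is a finite measure $\nu$ on tuples $(x,l_+,l_-,r_+,r_-)$ whose $(x,l_\sigma,r_\tau)$-margin is $\mu_{\sigma\tau}$ for all four settings. This is the form of Bell locality used by \citet{Fine1982}.

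\begin{theorem}\label{thm:bell}
Let $k=1$. The following statements about $\Pi$ are equivalent.
\begin{itemize}
\item[(a)] $\Pi$ is the law of $(X,L,R)$ in a latent representation at $\theta$.
\item[(b)] $\Pi$ is no-signalling and local.
\item[(c)] $\Pi$ is no-signalling and satisfies every Bell inequality. That is, $\sum_{\sigma,\tau}\int F_{\sigma\tau}\,d\mu_{\sigma\tau}\le0$ for all continuous $F_{\sigma\tau}$ such that $\sum_{\sigma,\tau}F_{\sigma\tau}(x,l_\sigma,r_\tau)\le0$ at every tuple.
\end{itemize}
Consequently, $\C(\theta)$ consists of the observed data laws induced by such $\Pi$.
\end{theorem}

Every Bell experiment with two settings per party occurs in this way. In (E1), take $\mathcal Y=\{1/2\}$ and $W=(T,W')$ with $T\in\{-1,1\}$, and let $h=(1-T)/2$ and $q=1$. Then $\alpha=2A-1$ and $\eps=T/2$, so $A$ and $T$ are the settings and $Z$ and $W'$ are the results.

In general some potential outcomes are missing, so not every Bell inequality can be evaluated. The next two can.

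\begin{corollary}\label{cor:obs}
Let $k=1$, and suppose that a latent representation at $\theta$ exists. Let $g(W,X)$, $a(L,X)$, and $b(L,X)$ be bounded measurable functions. Then
\begin{equation}\label{eq:var}
E\{\alpha^+(2bg\eps-b^2\eps^2)\}\le E\{\alpha^-(g-a)^2\}.
\end{equation}
If also $|a|,|b|,|g|\le1$ and $|\eps|\le M$, then
\begin{equation}\label{eq:chsh}
E(\alpha^-ag)+M^{-1}E(\alpha^+bg\eps)\le E(\alpha^-).
\end{equation}
\end{corollary}

In (E1), $\alpha^+$ vanishes for untreated units, so both inequalities involve only observed data. Inequality \eqref{eq:chsh} is the proximal counterpart of that of \citet{CHSH1969}. If $q\ge0$, optimizing \eqref{eq:var} over $a$ and $b$ gives
\begin{equation}\label{eq:R2}
E\bigg\{Aq\,\frac{\Cov(g,\eps\mid Z,A=1,X)^2}{\Var(\eps\mid Z,A=1,X)}\bigg\}\le E\{(1-A)\Var(g\mid Z,A=0,X)\},
\end{equation}
where $0/0=0$. Both sides concern the noise in $g(W,X)$ as a measurement of $U$. The left side bounds this noise from below, since $\eps$ can be correlated with nothing else in $g$. The right side bounds it from above, since $Z$ cannot predict $g$ better than $U$ does. The weight $q$ makes the two arms comparable. The lower bound is in the spirit of reverse regression bounds for errors in variables \citep{KL1984}.

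\subsection{Binary, Gaussian, and Categorical Data}

For three familiar kinds of data, we can study the model itself rather than its closure. Consider (E2) without covariates, or within one covariate stratum, with both arms having positive probability. Call $P$ \emph{compatible} if it can be generated under (A1)--(A3). Compactness of the sample spaces is not required in this subsection.

\begin{theorem}\label{thm:closed}
\begin{itemize}
\item[(i)] Let $Z$ and $W$ be binary, and dependent within each arm. Let $P_{za}$ be the law of $(W,Y)$ given $(Z,A)=(z,a)$, let $p_{za}=P_{za}(W=1)$, and define
\[
G_a(t)=\frac{(p_{1a}-t)P_{0a}+(t-p_{0a})P_{1a}}{p_{1a}-p_{0a}}.
\]
Then $P$ is compatible if and only if the signed measure $G_a(p_{z,1-a})$ is nonnegative for all $z,a\in\{0,1\}$.
\item[(ii)] In each arm, let $(Z,W,Y)$ be nonsingular trivariate normal with $Z$ and $W$ correlated. Let $e_a=Y-h_a(W)$, where $h_a$ is the affine function with $E(e_a\mid Z,A=a)=0$. Then $P$ is compatible if and only if
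\begin{equation}\label{eq:gauss}
\frac{\Cov(W,e_a\mid A=a)^2}{\Var(e_a\mid A=a)}\le\Var(W\mid Z,A=1-a),\qquad a\in\{0,1\}.
\end{equation}
\item[(iii)] For categorical proxies with arbitrarily many levels, deciding compatibility is NP-hard.
\end{itemize}
\end{theorem}

Part (ii) assumes nothing about the dimension or distribution of $U$. Its ingredients are the first-stage and structural residuals of proximal two-stage least squares, fitted separately in each arm.

\section{A Falsification Test}

The CBFs are unknown in practice. Let $\Theta$ be a class of CBFs that is compact in the supremum norm, such as a closed H\"older ball. Let $\M(\Theta)$ and $\C(\Theta)$ be the unions of $\M(\theta)$ and $\C(\theta)$ over $\theta\in\Theta$. We test the hypothesis $P\in\M(\Theta)$.

Let $\mathcal H$ be the reproducing kernel Hilbert space of the Gaussian kernel $\exp(-\|o-o'\|^2)$ on the observed data, and define
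\[
\Delta(P)=\inf_{\theta\in\Theta}\ \sup_{\|f\|_{\mathcal H}\le1}\{E_Pf(O)-B_\theta(f)\},\qquad c_\gamma=1+\sqrt{2\log(1/\gamma)}.
\]
With $P_N$ the empirical law, the test rejects at level $\gamma$ when $\sqrt N\,\Delta(P_N)>c_\gamma$. The statistic resembles the maximum moment restriction criterion of \citet{Mastouri2021}, with inequalities in place of equations. Its calibration follows \citet{Gretton2012}.

\begin{theorem}\label{thm:test}
\begin{itemize}
\item[(i)] For every $N$, the test rejects with probability at most $\gamma$ at each $P\in\C(\Theta)$. If $P\notin\C(\Theta)$, then $\Delta(P)>0$, and the power is at least $1-\gamma'$ once $\sqrt N\,\Delta(P)>c_\gamma+c_{\gamma'}$.
\item[(ii)] Suppose that (C1) holds. Let $P$ have a density and belong to $\C(\theta)$ for some $\theta\in\Theta$ satisfying (C2). Then, for every $N$, every test of level $\gamma$ on $\M(\Theta)$ rejects at $P$ with probability at most $\gamma$.
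\item[(iii)] In (E1) under (C1), suppose instead that $\Theta$ contains all continuous pairs $(h,q)$. Then the conclusion of (ii) holds at every $P$ with a density.
\end{itemize}
\end{theorem}

Parts (i) and (ii) locate the limit of falsification. If the members of $\Theta$ satisfy (C2), a law with a density can be distinguished from the proximal model exactly when it violates \eqref{eq:C} at every $\theta\in\Theta$. The test needs neither unique CBFs nor a convergence rate for them. Part (iii) shows that some restriction on the CBFs is indispensable, as it is in their estimation.

\section{Illustration}

We give a law that passes every check based on the CBF equations but is incompatible with the model. Let $A$ be a fair coin, $Z,W\in[0,1]$, and $Y\in\{0,1\}$. Let $s(t)$ equal $1$ for $t>1/2$ and $-1$ otherwise. Define
\begin{align*}
\kappa(z,w)&=1+2\sum_{n\ge1}2^{-n}\cos\{2\pi n(z-w)\}\in[1/3,3],\\
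p(z,w,y\mid A=a)&=\tfrac12\{0.9+0.1\,\kappa(z,w)+0.8\,s(z)s(w)(2y-1)^a\}.
\end{align*}
This density is bounded away from zero, and both proxies are uniform in each arm. Direct integration shows that $h_j=1/2$ and $q_j=1$ solve (A4) in setting (E2).

In arm $a$, the density of $(Z,W)$ is $0.9+0.1\kappa(z,w)+0.8(1-a)s(z)s(w)$. This is a strictly positive definite kernel on $L_2[0,1]$, because all Fourier coefficients of $\kappa$ are positive. Thus each proxy is complete for the other, and the CBFs are unique. They are also constant, and every identifying formula gives an average treatment effect of zero.

Now apply \eqref{eq:chsh} to the pair $(h_1,q_1)$, with $a=b=s(Z)$, $g=s(W)$, and $M=1/2$. The inequality becomes
\[
E\{s(Z)s(W)\mid A=0\}+E\{s(Z)s(W)(2Y-1)\mid A=1\}\le1.
\]
The left side is at least $0.8+0.8$. Since the CBFs are unique, the law lies outside $\C(\Theta)$ for every $\Theta$, and no $U$ satisfies (A1)--(A3).

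The estimate of zero is indeed unsupported. Taking $U=R$ and imputing each missing outcome by an independent coin satisfies (A1) and (A2), and yields any effect in $(-1/2,1/2)$. Thus, although completeness cannot be confirmed from data \citep{Canay2013}, completeness for $U$ can be refuted.

\section{Concluding Remarks}

We have characterized the observed data laws that are compatible with proximal causal inference, up to a closure that no test can see past. The restrictions are inequalities, and for one pair of CBFs they come from Bell inequalities. They play the role that the instrumental inequalities play for instrumental variables.

The results have some limits. First, a rejection refutes the assumptions jointly, including $\theta\in\Theta$. Identification can hold with only one of the two equations in \eqref{eq:latent}, so a rejection does not prove that the estimate is biased. Second, Theorem \ref{thm:test} settles which alternatives are detectable, but its test is conservative and involves a nonconvex minimization over $\Theta$. Sharper and faster tests based on \eqref{eq:R2} would be useful. Third, our sharpness results for the CSE require categorical time-varying covariates. The continuous case remains open.

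\appendix
\section*{Supplementary Material}

Section \ref{sec:details} relates the results to the CSE models. Section \ref{sec:proof} contains the proofs.

\section{Details of the Main Paper}\label{sec:details}

\subsection{The Experimental Setting}\label{sec:trial}

Consider the trial model of \citet{Park2024}, with the independencies of their causal diagram. Given $(U,X)$, the coin $A$ is independent of $Z$, and the observed history is drawn given $(Z,A)$. The proxy $W$ is independent of these variables. A survivor's outcome is drawn given $W$, $A$, and the history.

Draw $S^{(0)}$ and $S^{(1)}$ independently from their laws given $(Z,U,X)$, and draw the $Y^{(a,s)}$ independently from their laws given $(W,U,X)$. This produces (E3) under (A1) and leaves the observed law unchanged. Their CBFs are $\xi_1=h_s$ and $p_1=q_s/\Pr(A=1)$.

Conversely, start from (E3) under (A1). In a four-arm trial that assigns the treatment components $(a_Y,a_D)$, let the history be $S^{(a_D)}$ and the outcome be $Y^{(a_Y,S^{(a_D)})}$. The history does not depend on $a_Y$, and $Y^{(a_Y,s)}\indep L\mid(U,X)$. These two facts give their partial isolation and latent dismissible conditions.

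\subsection{Extension: Nested CBFs in the Observational Setting}

Suppose that all covariates are categorical, and fix a stratum of the baseline covariates. Now let $S$ be the observed post-treatment history, $\mathcal J$ the set of surviving histories, and $D=\ind(S\notin\mathcal J)$. We set $Y=0$ when $D=1$ and assume (C1). For $s\in\mathcal J$, the observational CSE model is as follows.
\begin{itemize}
\item[(N1)] $Z\indep S\mid(A,U)$, \ $W\indep(A,Z,S)\mid U$, \ and $Y\indep Z\mid(A,S,W,U)$.
\item[(N2)] Each $\Pr(A=a,S=s\mid U)$ is bounded away from zero, and $O$ has a density given $U$.
\item[(N3)] Each of $Z$ and $W$ is complete for $U$ given $A=0$, and given $(A=1,S=s)$.
\item[(N4)] Bounded CBFs $\theta=(h_1,h_0,q_0,q_1)$ solve
\begin{align*}
&E\{Y-h_1(W,s)\mid Z,A=1,S=s\}=0,&&E\{V-h_0(W)\mid Z,A=0\}=0,\\
&E\{(1-A)q_0(Z)-Aq_1(Z,s)\mid W,S=s\}=0,&&E\{1-(1-A)q_0(Z)\mid W\}=0,
\end{align*}
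where $V=(1-D)\,(h_1(W,S),\,Y,\,1)$ and $h_0$ is a vector of three functions.
\end{itemize}
The equations in (N4) are the six CBF equations of \citet{Park2024}. Let $\mathcal E(\theta)$ be the set of unconfounded laws with these CBFs, meaning those that satisfy (N1), (N2), and (N4) with a constant $U$.

\begin{theorem}\label{thm:nested}
A law $P$ with a density is a total variation limit of laws satisfying (N1)--(N4) with CBFs $\theta$ if and only if $E_Pf\le\sup_{Q\in\mathcal E(\theta)}E_Qf$ for every bounded measurable $f$.
\end{theorem}

\section{Proof}\label{sec:proof}

Call a finite measure $\lambda$ on the sample space of $L$ \emph{balanced} at $x$ if $\int\alpha(\cdot,x)\,d\lambda=0$. Define balance for a measure $\rho$ on the sample space of $R$ in the same way, using $\eps$. A \emph{type} is a triple $\zeta=(x,\lambda,\rho)$ in which $\lambda$ and $\rho$ are probability measures balanced at $x$. Let $P_\zeta$ be the observed law induced by $\delta_x\otimes\lambda\otimes\rho$.

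In a latent representation, $X$ and the conditional laws of $L$ and $R$ given $(U,X)$ form a random type. Conversely, a random type gives a latent representation with $U=\zeta$. Hence the laws with a latent representation are exactly the mixtures over types.

\subsection{Proof of Lemma \ref{lem:latent}}

Let $g=E(\eps_j\mid U,X)$, which is bounded. By (A1) and (A4),
\[
E(g\mid Z,S\in\cA_j,X)=E(\eps_j\mid Z,S\in\cA_j,X)=0.
\]
So $g=0$ by (A2) and (A3)-(i). Similarly, $g=E(\alpha_j\mid U,X)$ satisfies $E(g\mid W,X)=E(\alpha_j\mid W,X)=0$, and it vanishes by (A3)-(ii). \qed

\subsection{Proof of Theorem \ref{thm:main}-(i)}

Give probability measures the weak topology. The set $\mathcal T$ of types is compact, and $\zeta\mapsto P_\zeta$ is continuous. Let $\mathcal T_0$ be the set of types in which $\lambda$ and $\rho$ each have at most $k+1$ support points. It is compact, being a continuous image of the feasible set in \eqref{eq:B}.

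We first show that $\max_{\mathcal T}E_{P_\zeta}f=B_\theta(f)$. For fixed $x$ and $\rho$, the objective is affine and continuous in $\lambda$. It is therefore maximized at an extreme point of the compact convex set of balanced laws.

Suppose that a balanced $\lambda$ has at least $k+2$ support points. Partition the space into $k+2$ Borel sets of positive mass. There is a nonzero function $c$, constant on these sets, with $|c|\le1$, $\int c\,d\lambda=0$, and $\int c\alpha\,d\lambda=0$, because these are only $k+1$ linear equations. Then $\lambda$ is the midpoint of the balanced laws $(1\pm c)\lambda$, so it is not extreme. The same argument applies to $\rho$. Thus the maximum over $\mathcal T$ is attained in $\mathcal T_0$ and equals \eqref{eq:B}.

It follows that every mixture over types lies in $\C(\theta)$. Conversely, the mixtures over $\mathcal T_0$ form a weakly compact convex set, on which the maximum of $E_Pf$ is $B_\theta(f)$. By the Hahn--Banach theorem, any law outside this set violates \eqref{eq:C} for some continuous $f$. Finally, Lemma \ref{lem:latent} gives $\M(\theta)\subseteq\C(\theta)$. \qed

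\subsection{Proof of Theorem \ref{thm:main}-(ii)}

Let $\delta=2^{-n}$. Partition each continuous coordinate of $L$ and $R$ into dyadic intervals of length $\delta$, and each discrete coordinate into points. The products of these sets are called cells. A histogram is a law with constant density on every cell.

Let $K_\delta$ be the operation that redraws each continuous coordinate other than $X$ uniformly from its interval. It commutes with the passage from full to observed data, and it does not increase total variation distance. As $\delta\to0$, $K_\delta P\to P$ weakly. If $P$ has a density, the convergence is in total variation, by the $L_1$ martingale convergence theorem. Since $\C(\theta)$ is weakly closed and contains $\M(\theta)$, the theorem follows from the next lemma.

\begin{lemma}\label{lem:approx}
Assume (C1) and (C2), and let $P\in\C(\theta)$. For small $\delta$, there are laws $Q_\delta\in\M(\theta)$ with $\TV(Q_\delta,K_\delta P)\to0$. Each has a finite-valued $U$ and a density bounded away from zero and infinity.
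\end{lemma}

\begin{proof}
Let $C$ bound the Euclidean norms of $\alpha$ and $\eps$. Let $\omega$ be their largest oscillation on a cell, over all $x$, so that $\omega\to0$ by uniform continuity. By (C2) and compactness, there is $c>0$ such that $\max_l\beta^\top\alpha(l,x)\ge2c$ for every $x$ and every unit vector $\beta$. We choose $c$ so that the same holds for $\eps$.

Take $\delta$ so small that $\omega\le c$. In each direction $\beta$, some cell average of $\beta^\top\alpha(\cdot,x)$ is then at least $c$. Hence every vector of norm at most $c$ is the mean of $\alpha(\cdot,x)$ under some histogram, and likewise for $\eps$.

\emph{Step 1: a finite latent variable.} By part (i), $P$ is induced by a random type $(X,\lambda,\rho)$. The histograms form a finite-dimensional simplex. We may therefore round $K_\delta\lambda$ and $K_\delta\rho$ measurably to finite sets of histograms, with total variation error at most $\delta$ each. Number the possible pairs of rounded histograms as $(\tilde\lambda_u,\tilde\rho_u)$, $u=1,\ldots,n_U$. Let $U$ be the number of the pair obtained. We keep this joint law of $(X,U)$.

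\emph{Step 2: separating the states.} Let $\phi_u$ be the density on a unit cube proportional to $1+t_1^u$, where $t_1$ is the first coordinate. Let $\pi_u$ be the law under which $Z$ has density $\phi_u$ and $S$ is independent and uniform. Set
\[
\lambda_u'=(1-\delta)\tilde\lambda_u+\delta\pi_u,\qquad v(x,u)=\int\alpha(\cdot,x)\,d\lambda_u'.
\]
Since $\lambda$ is balanced and $\TV(\lambda'_U,K_\delta\lambda)\le2\delta$, we have $|v(X,U)|\le\omega'$ almost surely, where $\omega'=\omega+4C\delta$.

\emph{Step 3: restoring balance.} Let $\nu_{x,u}$ be a histogram under which $\alpha(\cdot,x)$ has mean $-(c/\omega')v(x,u)$. Among such histograms, choose the one whose vector of cell probabilities has least Euclidean norm. This choice is Borel in $x$. Put
\[
\eta=\frac{\omega'}{\omega'+c},\qquad \lambda_{x,u}=(1-\eta)\lambda'_u+\eta\,\nu_{x,u}.
\]
Then $\lambda_{x,u}$ is balanced at $x$, because $1-\eta=\eta c/\omega'$. Construct $\rho_{x,u}$ in the same way. In its Step 2, give $W$ the density $\phi_u$ and let the outcomes be independent and uniform.

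Given $(X,U)$, draw $L$ and $R$ independently from $\lambda_{X,U}$ and $\rho_{X,U}$, and let $Q_\delta$ be the observed law. Each factor is within $2\delta+\eta$ of $K_\delta\lambda$ or $K_\delta\rho$. Hence $\TV(Q_\delta,K_\delta P)\le4\delta+2\eta\to0$.

\emph{Step 4: the assumptions.} (A1) and \eqref{eq:latent} hold by construction, and they imply (A4). The densities are bounded above, and Step 2 bounds them away from zero. This gives (A2).

For (A3), fix $x$. Under $\lambda_{x,u}$, the subdensity of $Z$ on $\{S\in\cA_j\}$ is a step function plus a positive multiple of $\phi_u$. If a linear combination of these subdensities vanishes, then the corresponding combination of the $\phi_u$ is constant on a cell. The $\phi_u$ are polynomials of distinct positive degrees, so all coefficients are zero. Now $E(g\mid Z,S\in\cA_j,X=x)=0$ is such a relation, with coefficients $g(u,x)\Pr(U=u\mid X=x)$. Hence $g=0$ almost surely. The argument for $W$ is the same, with or without conditioning on $S\in\cA_j$.
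\end{proof}

\subsection{Proof of Theorem \ref{thm:bell}}

\emph{(a) implies (b).} No-signalling follows from (A1), \eqref{eq:latent}, and iterated expectation. Let $(X,\lambda,\rho)$ be the random type. By balance, we may define
\[
c_1=\int\alpha^+d\lambda=\int\alpha^-d\lambda,\qquad c_2=\int\eps^+d\rho=\int\eps^-d\rho.
\]
Let
\[
\nu=E\bigg\{\frac{\ind(c_1c_2>0)}{c_1c_2}\ \delta_X\otimes\alpha^+\lambda\otimes\alpha^-\lambda\otimes\eps^+\rho\otimes\eps^-\rho\bigg\}.
\]
Integrating out one left factor and one right factor cancels $c_1c_2$. What remains is $E(\delta_X\otimes\alpha^\sigma\lambda\otimes\eps^\tau\rho)=\mu_{\sigma\tau}$, where types with $c_1c_2=0$ contribute nothing.

\emph{(b) implies (a).} Let $\Pi_1,\Pi_2,\Pi_3$ be the restrictions of $\Pi$ to $\{\alpha=0\}$, $\{\alpha\ne0,\eps=0\}$, and $\{\alpha\eps\ne0\}$. The first two can be written as
\begin{align*}
\Pi_1&=\int_{\alpha=0}\delta_x\otimes\delta_l\otimes\Pi(\cdot\mid x,l)\ d\Pi(x,l),\\
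\Pi_2&=\int_{\eps=0}\delta_x\otimes\{\ind(\alpha\ne0)\,\Pi(\cdot\mid x,r)\}\otimes\delta_r\ d\Pi(x,r).
\end{align*}
In both integrals, the left and right factors are balanced, by no-signalling.

The margins of $\nu$ force $\alpha(l_\sigma,x)$ to have sign $\sigma$ and $\eps(r_\tau,x)$ to have sign $\tau$, $\nu$-almost everywhere. Since $d\Pi_3=\sum_{\sigma,\tau}|\alpha\eps|^{-1}d\mu_{\sigma\tau}$,
\[
\Pi_3=\int\delta_x\otimes\bigg\{\frac{\delta_{l_+}}{|\alpha(l_+,x)|}+\frac{\delta_{l_-}}{|\alpha(l_-,x)|}\bigg\}\otimes\bigg\{\frac{\delta_{r_+}}{|\eps(r_+,x)|}+\frac{\delta_{r_-}}{|\eps(r_-,x)|}\bigg\}\,d\nu.
\]
Each factor in braces integrates its residual to $1-1=0$, so it is balanced. In all three integrals, discard the terms with a zero factor, normalize the remaining factors, and absorb their masses into the mixing measure. This expresses $\Pi$ as a mixture over types.

\emph{(b) is equivalent to (c).} As $\nu$ ranges over finite nonnegative measures, its four margins range over a convex cone. The cone is weakly closed, because the space of tuples is compact and $\nu$ has the same mass as each margin. A quadruple $(F_{\sigma\tau})$ is nonpositive on the cone exactly when $\sum_{\sigma,\tau}F_{\sigma\tau}(x,l_\sigma,r_\tau)\le0$ at every tuple. The equivalence follows from the Hahn--Banach theorem. The last claim of the theorem follows from Theorem \ref{thm:main}-(i). \qed

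\subsection{Proof of Corollary \ref{cor:obs}}

Let $E_*$ and $\Var_*$ denote moments given $(U,X)$, and put $c=E_*\alpha^+=E_*\alpha^-$. For constants $a$ and $b$, and because $E_*\eps=0$,
\[
E_*(2bg\eps-b^2\eps^2)\le\Var_*(g)\le E_*(g-a)^2.
\]
Indeed, the difference in the first inequality is $\Var_*(g-b\eps)$. By (A1), both inequalities remain true after also conditioning on $L$, when $a$ and $b$ are functions of $(L,X)$. Multiplying by $\alpha^+$ and $\alpha^-$ shows that $E\{c\,\Var_*(g)\}$ lies between the two sides of \eqref{eq:var}.

For \eqref{eq:chsh}, we have $1\pm\eps/M\ge0$, so $|E_*\{g(1\pm\eps/M)\}|\le E_*(1\pm\eps/M)=1$. Therefore $|E_*g|+|E_*(g\eps)|/M\le1$. By (A1), the conditional mean of $\alpha^-ag+\alpha^+bg\eps/M$ is then at most $c$, and $Ec=E\alpha^-$. \qed

\subsection{Proof of Theorem \ref{thm:closed}}

If $W$ has $d$ levels, (A3)-(ii) embeds the bounded functions of $U$ linearly in $\mathbb R^d$. So $U$ has at most $d$ states, up to null sets.

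\emph{(i)} Suppose that $P$ is compatible. Since $p_{0a}\ne p_{1a}$, the variable $U$ has two states, with distinct values $t_1<t_2$ of $\Pr(W=1\mid U)$. By (A1), each $P_{za}$ is a convex combination of the two laws of $(W,Y^{(a)})$ given $U$. Hence $G_a$ parametrizes the line through these two laws by the mean of $W$, and $G_a(t)\ge0$ on $[t_1,t_2]$. This interval contains all four $p_{za}$.

Conversely, let $t_1$ and $t_2$ be the smallest and largest of the four $p_{za}$. By hypothesis, and since $G_a(p_{za})=P_{za}$, each $G_a(t_u)$ is a probability law under which $W$ has mean $t_u$. Given $(Z,A)$, draw $U\in\{1,2\}$ so that $E(t_U\mid Z,A)=p_{ZA}$. Given $U$, draw $W$ with mean $t_U$. Then draw each $Y^{(a)}$ independently from its conditional law given $W$ under $G_a(t_U)$.

Now (A1) holds, and the observed law is $P$ because $G_a$ is affine. The matrix of $\Pr(U=u\mid Z=z,A=a)$ is invertible in each arm, since $p_{0a}\ne p_{1a}$. This gives (A2) and (A3)-(i). Finally, $t_1\ne t_2$ gives (A3)-(ii).

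\emph{(ii)} Write $c_a=\Cov(W,e_a\mid A=a)$, $v_a=\Var(e_a\mid A=a)$, and $\sigma_a^2=\Var(W\mid Z,A=a)$. Extend $e_a$ to all units as $Y^{(a)}-h_a(W)$. By normality, each of $e_a$, $e_a^2-v_a$, and $We_a-c_a$ has mean zero given $(Z,A=a)$, and each is square-integrable in that arm.

If $P$ is compatible, the argument of Lemma \ref{lem:latent} shows that all three have mean zero given $U$. The Cauchy--Schwarz inequality then gives $\Var(W\mid U)\ge c_a^2/v_a$. By (A1),
\[
\sigma_{1-a}^2\ge E\{\Var(W\mid U)\mid Z,A=1-a\}\ge c_a^2/v_a.
\]

Conversely, let $\sigma^2=\min(\sigma_0^2,\sigma_1^2)$. The bound $c_a^2/v_a\le\sigma_a^2$ always holds, so \eqref{eq:gauss} gives $c_a^2/v_a\le\sigma^2$ for both arms. Keep the law of $(Z,A)$ and define
\[
U=E(W\mid Z,A)+(\sigma_A^2-\sigma^2)^{1/2}\xi,\qquad W=U+\sigma\xi',\qquad e_a=\frac{c_a}{\sigma}\xi'+\Big(v_a-\frac{c_a^2}{\sigma^2}\Big)^{1/2}\xi_a.
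\]
Here the conditional mean is that under $P$, and $\xi,\xi',\xi_0,\xi_1$ are independent standard normal variables, independent of $(Z,A)$. Set $Y^{(a)}=h_a(W)+e_a$.

Then (A1) holds, and each arm has the required normal law. The law of $U$ is nondegenerate normal in both arms, which gives (A2). Within an arm, $Z$ is a nonconstant affine function of $U$ plus independent, possibly degenerate, normal noise. The same is true of $W$ in the whole population. Convolution with a normal law is injective on integrable functions, which gives (A3).

\emph{(iii)} \citet{Vavasis2009} proved that it is NP-hard to decide whether a nonnegative matrix $H$ of rank $r$ is a sum of $r$ nonnegative rank-one matrices. Normalize $H$ to be the law of $(Z,W)$. Let $A$ be an independent fair coin, and let $Y=0$.

If such a decomposition exists, its left factors are linearly independent, and so are its right factors. Letting $U$ index the terms then gives (A1)--(A3). Conversely, under (A1)--(A3), $U$ has finitely many states, say $r'$. Conditioning on $A=1$ writes $H$ as a sum of $r'$ nonnegative rank-one matrices. By (A3), their left and right factors are linearly independent, so $r'=r$. \qed

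\subsection{Proof of Theorem \ref{thm:test}}

\emph{(i)} Let $m_P\in\mathcal H$ be the kernel mean of $P$. On a compact space, the map $P\mapsto m_P$ is weakly continuous, and it is injective for the Gaussian kernel \citep{Gretton2012}. By the proof of Theorem \ref{thm:main}-(i), the image of $\C(\theta)$ is a compact convex set with support function $B_\theta$. The inner supremum in $\Delta(P)$ is thus the distance from $m_P$ to this set. So $\Delta(P)$ is the distance from $m_P$ to the image of $\C(\Theta)$, and
\[
|\Delta(P_N)-\Delta(P)|\le\|m_{P_N}-m_P\|_{\mathcal H}.
\]
If $\C(\Theta)$ is empty, then $\Delta=\infty$ and there is nothing to prove.

The right side has mean at most $N^{-1/2}$, and it changes by at most $2/N$ when one observation changes. By McDiarmid's inequality, it exceeds $c_\gamma/\sqrt N$ with probability at most $\gamma$. This proves the level and power bounds.

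It remains to show that $\C(\Theta)$ is weakly compact, which gives $\Delta(P)>0$ outside it. Take $P_n\in\C(\theta_n)$, with mixing law $\Lambda_n$ on the compact space of all triples $(x,\lambda,\rho)$. Along a subsequence, $\theta_n\to\theta\in\Theta$ and $\Lambda_n\to\Lambda$. The function
\[
d_\theta(x,\lambda,\rho)=\Big|\int\alpha(\cdot,x)\,d\lambda\Big|+\Big|\int\eps(\cdot,x)\,d\rho\Big|
\]
is continuous, and $d_{\theta_n}\to d_\theta$ uniformly. Hence $\int d_\theta\,d\Lambda=\lim\int d_{\theta_n}d\Lambda_n=0$. So $\Lambda$ is a law on the types at $\theta$, and $P_n$ converges along the subsequence to a member of $\C(\theta)$.

\emph{(ii)} For $Q\in\M(\Theta)$, the rejection probability at $P$ is at most $\gamma+N\,\TV(P,Q)$. By Theorem \ref{thm:main}-(ii), the last term can be made arbitrarily small.

\emph{(iii)} Fix $n\ge2$. Choose open cubes $I_Z$ and $I_W$ with $\Pr(Z\in I_Z\text{ or }W\in I_W)\le1/n$. Let $q(z)$ and $h(w)$ be continuous, vanish outside these cubes, and each take both values $\pm(n+1)$. Then (C2) holds. Extend $P$ to a full data law by setting the unobserved outcome to zero.

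If $z\notin I_Z$, then $|\alpha(l,x)|\le1$. The law $\delta_l$ can then be balanced by moving mass at most $1/n$ to a point where $\alpha$ has the opposite sign and size at least $n$. The same holds for $\delta_r$ if $w\notin I_W$. For the remaining points, use one fixed pair of balanced laws. Mixing these types over the full data law gives $P'\in\C(\theta)$ with $\TV(P,P')\le3/n$.

Apply Lemma \ref{lem:approx} to $P'$. Then
\[
\TV(Q_\delta,P)\le\TV(Q_\delta,K_\delta P')+\TV(P',P)+\TV(K_\delta P,P),
\]
and the limit superior of the right side as $\delta\to0$ is at most $3/n$. Since $n$ is arbitrary, the argument of (ii) applies. \qed

\subsection{Proof of Theorem \ref{thm:nested}}

Assume (N1)--(N4). By (N1), we have $(W,Y)\indep Z\mid(A,S,U)$ and $(S,W,Y)\indep Z\mid(A,U)$. As in Lemma \ref{lem:latent}, the two equations in the first line of (N4) therefore hold with $U$ in place of $Z$.

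For the second line, let $g(U)$ be the mean given $U$ of either $\ind(S=s)\{(1-A)q_0-Aq_1\}$ or $1-(1-A)q_0$. Then $E(g\mid W)=0$. The bounded function $g/\Pr(A=0\mid U)$ thus has mean zero given $(W,A=0)$, and $g=0$ by (N3).

Under (N1) with a constant $U$, the equations in (N4) are equivalent to the same equations without conditioning on the proxy. It follows that almost every conditional law of $O$ given $U$ belongs to $\mathcal E(\theta)$. The inequalities therefore hold in the model, and they are preserved by total variation limits.

Conversely, suppose that $P$ satisfies the inequalities. By the Hahn--Banach theorem in $L_1$, it is a total variation limit of finite mixtures of laws $Q_1,\ldots,Q_n\in\mathcal E(\theta)$ with positive weights. It suffices to approximate one such mixture.

Under $Q_u$, multiply the density of $Z$ given $A=a$ by $1+e$. Here $e$ is small in supremum norm and is orthogonal, under that density, to $1$, $q_0$, and every $q_1(\cdot,s)$. Likewise, multiply the density of $W$ by $1+e'$. Here $e'$ is small and orthogonal to $1$, $h_0$, every $h_1(\cdot,s)$, and every $E_{Q_u}(Y\mid W,A=a,S=s)$. Keep the law of $(A,S)$ and the law of $Y$ given $(W,A,S)$.

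The CBF equations depend on the proxy densities only through the integrals that we have preserved. So the perturbed law remains in $\mathcal E(\theta)$. Each set of admissible perturbations has finite codimension in an infinite-dimensional space. Proceeding through $u=1,\ldots,n$, we can therefore choose each perturbed density outside the span of the corresponding earlier ones.

Let $U$ be the mixture label. Then (N1) and (N2) hold, linear independence gives (N3), and averaging the equations given $U$ yields (N4). The perturbations can be made arbitrarily small, which proves the claim. \qed

\begin{thebibliography}{99}

\bibitem[Bell(1964)]{Bell1964} Bell, J.~S. (1964). On the Einstein Podolsky Rosen paradox. \emph{Physics}, 1(3):195--200.

\bibitem[Canay et~al.(2013)]{Canay2013} Canay, I.~A., Santos, A., and Shaikh, A.~M. (2013). On the testability of identification in some nonparametric models with endogeneity. \emph{Econometrica}, 81(6):2535--2559.

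\bibitem[Clauser et~al.(1969)]{CHSH1969} Clauser, J.~F., Horne, M.~A., Shimony, A., and Holt, R.~A. (1969). Proposed experiment to test local hidden-variable theories. \emph{Physical Review Letters}, 23(15):880--884.

\bibitem[Cobzaru et~al.(2024)]{Cobzaru2024} Cobzaru, R., Welsch, R., Finkelstein, S., Ng, K., and Shahn, Z. (2024). Bias formulas for violations of proximal identification assumptions in a linear structural equation model. \emph{Journal of Causal Inference}, 12(1):20230039.

\bibitem[Cui et~al.(2024)]{Cui2024} Cui, Y., Pu, H., Shi, X., Miao, W., and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. \emph{Journal of the American Statistical Association}, 119(546):1348--1359.

\bibitem[Fine(1982)]{Fine1982} Fine, A. (1982). Hidden variables, joint probability, and the Bell inequalities. \emph{Physical Review Letters}, 48(5):291--295.

\bibitem[Gretton et~al.(2012)]{Gretton2012} Gretton, A., Borgwardt, K.~M., Rasch, M.~J., Sch\"olkopf, B., and Smola, A. (2012). A kernel two-sample test. \emph{Journal of Machine Learning Research}, 13:723--773.

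\bibitem[Kallus et~al.(2021)]{Kallus2021} Kallus, N., Mao, X., Uehara, M., and Zhang, Z. (2021). Causal inference under unmeasured confounding with negative controls: A minimax learning approach. \emph{Preprint arXiv:2103.14029}.

\bibitem[K\'edagni and Mourifi\'e(2020)]{KM2020} K\'edagni, D. and Mourifi\'e, I. (2020). Generalized instrumental inequalities: Testing the instrumental variable independence assumption. \emph{Biometrika}, 107(3):661--675.

\bibitem[Klepper and Leamer(1984)]{KL1984} Klepper, S. and Leamer, E.~E. (1984). Consistent sets of estimates for regressions with errors in all variables. \emph{Econometrica}, 52(1):163--183.

\bibitem[Mastouri et~al.(2021)]{Mastouri2021} Mastouri, A., Zhu, Y., Gultchin, L., Korba, A., Silva, R., Kusner, M., Gretton, A., and Muandet, K. (2021). Proximal causal learning with kernels: Two-stage estimation and moment restriction. \emph{Proceedings of Machine Learning Research}, 139:7512--7523.

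\bibitem[Miao et~al.(2018)]{Miao2018} Miao, W., Geng, Z., and Tchetgen Tchetgen, E.~J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika}, 105(4):987--993.

\bibitem[Park et~al.(2024)]{Park2024} Park, C., Stensrud, M.~J., and Tchetgen Tchetgen, E.~J. (2024). Proximal causal inference for conditional separable effects. \emph{Preprint arXiv:2402.11020}.

\bibitem[Pearl(1995)]{Pearl1995} Pearl, J. (1995). On the testability of causal models with latent and instrumental variables. In \emph{Proceedings of the Eleventh Conference on Uncertainty in Artificial Intelligence}, pages 435--443.

\bibitem[Pusey(2018)]{Pusey2018} Pusey, M.~F. (2018). Robust preparation noncontextuality inequalities in the simplest scenario. \emph{Physical Review A}, 98:022112.

\bibitem[Ringlein et~al.(2025)]{Ringlein2025} Ringlein, G.~V., Nguyen, T.~Q., Zandi, P.~P., Stuart, E.~A., and Parikh, H. (2025). Demystifying proximal causal inference. \emph{Preprint arXiv:2512.24413}.

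\bibitem[Robins et~al.(2015)]{RVG2015} Robins, J.~M., VanderWeele, T.~J., and Gill, R.~D. (2015). A proof of Bell's inequality in quantum mechanics using causal interactions. \emph{Scandinavian Journal of Statistics}, 42(2):329--335.

\bibitem[Sachs et~al.(2026)]{Sachs2026} Sachs, M.~C., Gabriel, E.~E., Evans, R.~J., and Sj\"olander, A. (2026). Deriving complete constraints in hidden variable models. \emph{Preprint arXiv:2601.11242}.

\bibitem[Schmid et~al.(2018)]{SSW2018} Schmid, D., Spekkens, R.~W., and Wolfe, E. (2018). All the noncontextuality inequalities for arbitrary prepare-and-measure experiments with respect to any fixed set of operational equivalences. \emph{Physical Review A}, 97:062103.

\bibitem[Shi et~al.(2020)]{Shi2020} Shi, X., Miao, W., Nelson, J.~C., and Tchetgen Tchetgen, E.~J. (2020). Multiply robust causal inference with double-negative control adjustment for categorical unmeasured confounding. \emph{Journal of the Royal Statistical Society Series B}, 82(2):521--540.

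\bibitem[Stensrud et~al.(2023)]{Stensrud2023} Stensrud, M.~J., Robins, J.~M., Sarvet, A., Tchetgen Tchetgen, E.~J., and Young, J.~G. (2023). Conditional separable effects. \emph{Journal of the American Statistical Association}, 118(544):2671--2683.

\bibitem[Tchetgen Tchetgen et~al.(2024)]{TT2024} Tchetgen Tchetgen, E.~J., Ying, A., Cui, Y., Shi, X., and Miao, W. (2024). An introduction to proximal causal inference. \emph{Statistical Science}, 39(3):375--390.

\bibitem[Vavasis(2009)]{Vavasis2009} Vavasis, S.~A. (2009). On the complexity of nonnegative matrix factorization. \emph{SIAM Journal on Optimization}, 20(3):1364--1377.

\bibitem[Wright and Farkas(2023)]{WF2023} Wright, V.~J. and Farkas, M. (2023). Invertible map between Bell nonlocal and contextuality scenarios. \emph{Physical Review Letters}, 131:220202.

\bibitem[Wu et~al.(2025)]{Wu2025} Wu, Y., Fu, Y., Wang, S., Wang, Y., and Sun, X. (2025). Discovering causal relationships using proxy variables under unmeasured confounding. \emph{Preprint arXiv:2510.17167}.

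\end{thebibliography}

\end{document}
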